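\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}

\title{\textbf{A short proof of the global potential theorem for reaction networks with local detailed balance}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jia, Jiang, and Li showed that a mass action network with local detailed balance has a global potential, which agrees with the Freidlin--Wentzell quasi-potential, up to a constant, on each basin of attraction. We give a short, elementary proof of this theorem. Both bounds on the quasi-potential come from one substitution in the Hamiltonian: the lower bound by monotonicity of the rates, and the upper bound by completing a square. The argument needs no optimal momenta and no comparison between the actions of a path and its reversal. It also covers paths on which some concentration vanishes, which the original proof does not treat. Finally, we give brief proofs of the two companion theorems on stochastic detailed balance.
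\end{abstract}

\section{Introduction}
A well-mixed chemical system can be described by a Markov chain for its molecule numbers or by a differential equation for its concentrations. Kurtz \cite{Kurtz} proved that the second description is the large volume limit of the first. Rare departures from this limit are the subject of large deviation theory \cite{FW}, developed for mass action kinetics by Agazzi et al.\ \cite{ADE}. Their cost is measured by the quasi-potential, an infimum over paths which can seldom be evaluated.

Detailed balance is the classical situation in which it can. Joshi \cite{Joshi} observed that detailed balance of the Markov chain can hold without detailed balance of the differential equation when several reactions share a reaction vector. Jia, Jiang, and Li \cite{JJL} introduced a still weaker condition, local detailed balance. Their central result \cite[Theorem 4.1]{JJL} is that this condition yields a global potential $U$, and that the quasi-potential from an equilibrium $c$ to a point $y$ attracted to $c$ equals $U(y)-U(c)$. The last statement takes most of the work. They show that the supremum defining the Lagrangian $L$ has a unique maximizer in reduced coordinates, compare the maximizers at opposite velocities to obtain
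\begin{equation}\label{reversal}
L(x,v)-L(x,-v)=\nabla U(x)\cdot v,
\end{equation}
and compute a further Legendre transform to bound the cost of leaving $c$.

The shortest earlier route that we know derives \eqref{reversal} from a reflection symmetry of the Hamiltonian. This symmetry appears in Dykman et al.\ \cite{DMRH}, was studied in general by Mielke et al.\ \cite{MPR}, and was applied to networks with shared reaction vectors by Gao and Liu \cite{GL}. To pass from \eqref{reversal} to the quasi-potential, one still needs a separate estimate for leaving $c$ in finite time. One also needs an argument for paths that touch the boundary of the orthant, where $\nabla U$ is undefined. Another route is the Hamilton--Jacobi verification theorem \cite[Chapter 5, Theorem 4.3]{FW}. Snarski \cite{Snarski} applied it to complex balanced networks, where it identifies the quasi-potential on the set where the potential lies below its boundary minimum.

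Here we replace these steps by two uses of the substitution \eqref{key} below. The first bounds the action of every path from below, whether or not the path meets the boundary. The second gives one quadratic upper bound on $L$, which controls both the departure from $c$ and the ascent to $y$. Only calculus, linear algebra, and the basic existence and uniqueness theory of ordinary differential equations are used.

Several ideas are borrowed. Testing the Lagrangian against $\nabla U$ and climbing along the reversed flow are due to Freidlin and Wentzell \cite{FW}. Contraction towards an interior point is a known device for vanishing rates; see Pardoux and Samegni-Kepgnou \cite{PS}. We use the contracted path only to choose a momentum, so its action never has to be estimated. Quadratic bounds on the cost of a current, with a sharper constant than ours, were found by Gingrich et al.\ \cite{GHPE}. The construction of $U$ is the usual proof of the Poincar\'e lemma, and its Lyapunov property is computed as in \cite{JJL}.

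We also reprove the other two main results of \cite{JJL}. That stochastic detailed balance implies local detailed balance is shown by their argument, condensed by means of difference operators. For their sufficient condition for stochastic detailed balance, we write down a reversible measure instead of pairing the transitions of an arbitrary cycle.

Section 2 fixes notation. Section 3 states the results on detailed balance and Section 4 states the main theorem. The proofs occupy Sections 5--7. The proof of the main theorem, in Section 7, is independent of Sections 5 and 6.

\section{Model and preliminaries}
Consider a reversible network with $d$ species. Group its reactions by their reaction vectors $\pm\omega_1,\dots,\pm\omega_r\in\Z^d$, these $2r$ vectors being distinct. The $p$th group consists of the pairs
\[
\nu_{pl}\rightleftharpoons\nu'_{pl}=\nu_{pl}+\omega_p,\qquad 1\le l\le r_p,
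\]
with complexes $\nu_{pl},\nu'_{pl}\in\Z^d_{\ge0}$ and forward and backward rate constants $k^+_{pl},k^-_{pl}>0$. Vectors are rows. We write $x^\nu=\prod_jx_j^{\nu^j}$, $n!=\prod_jn_j!$, and $|n|=\sum_jn_j$, and we put $1/n!=0$ if $n$ has a negative entry.

At volume $V>0$, the stochastic model is the Markov chain of molecule numbers with rates
\begin{equation}\label{rates}
q^V_{n,n+\omega_p}=\sum_{l}\frac{k^+_{pl}}{V^{|\nu_{pl}|-1}}\frac{n!}{(n-\nu_{pl})!},\qquad
q^V_{n+\omega_p,n}=\sum_{l}\frac{k^-_{pl}}{V^{|\nu'_{pl}|-1}}\frac{(n+\omega_p)!}{(n-\nu_{pl})!},
\end{equation}
for $n,n+\omega_p\in\Z^d_{\ge0}$. The deterministic model is
\begin{equation}\label{ode}
\dot x=b(x):=\sum_p[f_p^+(x)-f_p^-(x)]\,\omega_p,
\end{equation}
where $f_p^+(x)=\sum_lk^+_{pl}x^{\nu_{pl}}$ and $f_p^-(x)=\sum_lk^-_{pl}x^{\nu'_{pl}}$. A zero of $b$ is an \emph{equilibrium}, and $y$ is \emph{attracted} to $c$ if the solution starting from $y$ tends to $c$ as $t\to\infty$. Fix $x_0\in\R^d_{\ge0}$ and set
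\[
S=\mathrm{span}\{\omega_1,\dots,\omega_r\},\qquad P=(x_0+S)\cap\R^d_{>0},\qquad
a_p=\log\frac{f_p^+}{f_p^-}\quad\text{on }\R^d_{>0}.
\]
We assume $P\ne\varnothing$, since otherwise the statements about $P$ are vacuous. A solution of \eqref{ode} stays in a translate of $S$. If it starts in $\R^d_{>0}$, it remains there while it exists. Indeed, each negative monomial of $b_j$ contains the factor $x_j$, so $\dot x_j\ge-Cx_j$ on compact time intervals.

For $x\in\R^d_{\ge0}$ and $\theta,v\in\R^d$, the Hamiltonian and the Lagrangian are
\begin{gather*}
H(x,\theta)=\sum_p\left[f_p^+(x)(e^{\omega_p\cdot\theta}-1)+f_p^-(x)(e^{-\omega_p\cdot\theta}-1)\right],\\
L(x,v)=\sup_{\theta\in\R^d}\,[\theta\cdot v-H(x,\theta)].
\end{gather*}
Since $H(x,\cdot)$ vanishes on $S^\perp$, we have $L\ge0$, and $L(x,v)=\infty$ for $v\notin S$. The action of an absolutely continuous path $\phi:[0,T]\to\R^d_{\ge0}$ and the \emph{quasi-potential} are
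\[
I(\phi)=\int_0^TL(\phi,\dot\phi)\,\dd t,\qquad
W(c,y)=\inf\{I(\phi):T\ge0,\ \phi(0)=c,\ \phi(T)=y\}.
\]
The large deviation principle itself will not be needed.

\section{Detailed balance for reaction networks}
We use the following notions from \cite{Joshi,JJL}.

\begin{definition}
A network satisfies
\begin{itemize}
\item[(i)] \emph{deterministic detailed balance} if there is $c\in\R^d_{>0}$ with $k^+_{pl}=k^-_{pl}c^{\omega_p}$ for all $p,l$;
\item[(ii)] \emph{stochastic detailed balance} if for each $V>0$ there is $\pi^V:\Z^d_{\ge0}\to(0,\infty)$, not necessarily summable, with $\pi^V(n)q^V_{n,n'}=\pi^V(n')q^V_{n',n}$ for all $n,n'$;
\item[(iii)] \emph{zero-order local detailed balance} if $\sum_p\xi_pa_p=0$ on $\R^d_{>0}$ whenever $\xi\in\Z^r$ and $\sum_p\xi_p\omega_p=0$;
\item[(iv)] \emph{local detailed balance} if (iii) holds together with the first-order condition
\begin{equation}\label{first}
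\omega_q\cdot\nabla a_p=\omega_p\cdot\nabla a_q\quad\text{on }\R^d_{>0},\qquad 1\le p,q\le r.
\end{equation}
\end{itemize}
\end{definition}

Condition (ii) is equivalent to Kolmogorov's cycle criterion, which is the form used in the proofs of \cite{JJL}. In the next theorem, part (a) is from \cite{Joshi}, and parts (b) and (c) are \cite[Theorem 3.5 and Proposition 3.7]{JJL}. It is proved in Section 5.

\begin{theorem}\label{hierarchy}
(a) Deterministic detailed balance implies stochastic detailed balance.\\
(b) Every network with stochastic detailed balance has local detailed balance.\\
(c) If $r_p=1$ for all $p$, then conditions (i)--(iv) are equivalent.
\end{theorem}

The following criterion is \cite[Theorem 3.13]{JJL}. It is proved in Section 6.

\begin{theorem}\label{sufficient}
Let $\omega_1,\dots,\omega_r$ be linearly independent. Stochastic detailed balance holds if every $p$ has at least one of the following properties:\\
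(a) $(\nu^j_{pl}-\nu^j_{pl'})\,\omega_q^j=0$ for all $j,l,l'$ and all $q\ne p$;\\
(b) $k^+_{pl}/k^-_{pl}$ does not depend on $l$.
\end{theorem}

\section{Global potential for reaction networks}
We now state the main theorem \cite[Theorem 4.1]{JJL}. It is proved in Section 7.

\begin{theorem}\label{main}
Assume local detailed balance. Choose a basis $\omega_{i_1},\dots,\omega_{i_m}$ of $S$, let $M$ be the $d\times m$ matrix with columns $\omega_{i_k}^T$, and put
\begin{equation}\label{field}
F(x)=(a_{i_1}(x),\dots,a_{i_m}(x))(M^TM)^{-1}M^T,\qquad x\in\R^d_{>0}.
\end{equation}
(a) $F$ does not depend on the basis, and $F\cdot\omega_p=a_p$ for all $p$.\\
(b) There is $U\in C^\infty(\R^d_{>0})$ with $\nabla U=-F$ on $P$.\\
Every such $U$ has the following properties.\\
(c) Let $x(t)$ solve \eqref{ode} with $x(0)=x_0$. Whenever $x(t)\in P$, we have $\frac{\dd}{\dd t}U(x(t))\le0$, with equality if and only if $x_0$ is an equilibrium.\\
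(d) The critical points of $U$ in $P$ are exactly the equilibria in $P$.\\
(e) If $c\in P$ is an equilibrium and $y\in\R^d_{>0}$ is attracted to $c$, then
\[
W(c,y)=U(y)-U(c).
\]
\end{theorem}

If $x_0\in P$, then (c) applies at every $t\ge0$; see Remark \ref{global}.

\begin{remark}
The boundary of the orthant matters in both (b) and (e). For the network $\varnothing\rightleftharpoons S_1$ with unit rate constants, $U'(x)=\log x$. So the potential need not extend smoothly to all of $x_0+S$, and we avoid the extension step in \cite[Lemma 7.2]{JJL}. In the same example, $L(x,\pm1)\le x-\log x$ for $0<x\le1$, so the path $|1-t|$, $0\le t\le2$, has finite action. Paths that touch the boundary therefore compete in the infimum defining $W$, whereas \cite[Lemma 7.6]{JJL} considers only positive paths.
\end{remark}

\section{Proof of Theorem \ref{hierarchy}}
Write $\pi^V(n)=V^{|n|}\mu(n)/n!$. By \eqref{rates}, the balance equations in (ii) become
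\begin{equation}\label{balance}
\mu(n)G_p^+(n)=\mu(n+\omega_p)G_p^-(n),\qquad\text{where}\quad
G_p^\pm(n)=\sum_l\frac{k^\pm_{pl}V^{-|\nu_{pl}|}}{(n-\nu_{pl})!}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{hierarchy}]
(a) Here $G_p^+=c^{\omega_p}G_p^-$, so $\mu(n)=c^n$ solves \eqref{balance}. This is the classical product of Poisson weights.

(b) Put $u=\log\pi^V$ and $D_pu(n)=u(n+\omega_p)-u(n)$. After division by $V$, the two rates in \eqref{rates} are polynomials in $(n/V,1/V)$, which reduce to $f_p^+$ and $f_p^-$ when the last variable is zero. Fix $x\in\R^d_{>0}$. For $(n/V,1/V)$ near $(x,0)$, detailed balance therefore gives
\[
D_pu(n)=\alpha_p(n/V,1/V),
\]
where $\alpha_p$ is smooth near $(x,0)$ and $\alpha_p(\cdot,0)=a_p$. Let $V\to\infty$ with $n=Vx+O(1)$. By continuity and the mean value theorem,
\[
D_pu(n)\to a_p(x),\qquad V\,D_qD_pu(n)\to\omega_q\cdot\nabla a_p(x).
\]
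As $D_p$ and $D_q$ commute, the second limit gives \eqref{first}. Now let $\xi\in\Z^r$ with $\sum_p\xi_p\omega_p=0$. A walk from $n$ making $|\xi_p|$ steps $\mathrm{sgn}(\xi_p)\omega_p$ for each $p$ is closed, so the increments of $u$ along it sum to zero. The first limit gives $\sum_p\xi_pa_p(x)=0$.

(c) It remains to deduce (i) from (iii). By Lemma \ref{lemF} below, there is $\theta\in\R^d$ with $\theta\cdot\omega_p=a_p(1,\dots,1)=\log(k^+_{p1}/k^-_{p1})$ for all $p$. Take $c_j=e^{\theta_j}$.
\end{proof}

\section{Proof of Theorem \ref{sufficient}}
We solve \eqref{balance} by a product of birth--death weights, one for each reaction vector.

\begin{proof}[Proof of Theorem \ref{sufficient}]
Fix $V$. For each $p$ there is a function $\rho_p:\Z^d\to(0,\infty)$ such that
\[
G_p^+=\rho_pG_p^-,\qquad \rho_p(n+\omega_q)=\rho_p(n)\quad(q\ne p).
\]
In case (b), take the constant $k^+_{p1}/k^-_{p1}$. In case (a), let $J$ be the set of $j$ for which $\nu^j_{pl}$ varies with $l$. Then
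\[
G_p^\pm(n)=g^\pm(n)\prod_{j\notin J}\frac1{(n_j-\nu^j_{p1})!},\qquad
g^\pm(n)=\sum_lk^\pm_{pl}V^{-|\nu_{pl}|}\prod_{j\in J}\frac1{(n_j-\nu^j_{pl})!}.
\]
The nonnegative functions $g^\pm$ have the same zeros. They are invariant under translation by $\omega_q$ for $q\neq p$, because $\omega_q^j=0$ for $j\in J$. Take $\rho_p=g^+/g^-$, with the value $1$ at the common zeros.

Choose a representative $z$ of each coset of $\sum_p\Z\omega_p$ in $\Z^d$. By linear independence, each $n$ in that coset is uniquely $z+\sum_p\xi_p\omega_p$ with $\xi\in\Z^r$. Define positive two-sided sequences $\mu_p$, and then $\mu$ on the coset, by
\[
\mu_p(0)=1,\qquad\frac{\mu_p(k+1)}{\mu_p(k)}=\rho_p(z+k\omega_p)\quad(k\in\Z),\qquad
\mu(n)=\prod_p\mu_p(\xi_p).
\]
Then $\mu(n+\omega_p)/\mu(n)=\rho_p(z+\xi_p\omega_p)=\rho_p(n)$, which gives \eqref{balance}.
\end{proof}

\section{Proof of Theorem \ref{main}}
We take the parts in order. Local detailed balance is assumed, except in the first lemma.

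\begin{lemma}\label{lemF}
Part (a) holds under zero-order local detailed balance.
\end{lemma}

\begin{proof}
The linear system $\theta\cdot\omega_p=a_p(x)$, $1\le p\le r$, is solvable if every real linear relation among the $\omega_p$ also holds among the $a_p(x)$. These relations form the kernel of an integer matrix, which is spanned by integer vectors. So (iii) gives a solution, and by orthogonal projection we may take it in $S$. The vector \eqref{field} also lies in $S$, and $F(x)M=(a_{i_1}(x),\dots,a_{i_m}(x))$. The two vectors have the same scalar products with a basis of $S$, so they are equal, whichever basis was chosen.
\end{proof}

\begin{lemma}
Part (b) holds.
\end{lemma}

\begin{proof}
Write $\partial_v$ for the derivative in the direction $v$. By (a), condition \eqref{first} says that $u\cdot\partial_vF=v\cdot\partial_uF$ when $u,v$ are reaction vectors. By bilinearity this holds for all $u,v\in S$. Fix $z\in P$ and define a smooth function on the convex set $\R^d_{>0}$ by
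\[
U_0(x)=-\int_0^1(x-z)\cdot F(z+t(x-z))\,\dd t.
\]
For $x=z+u\in P$ and $v\in S$, we obtain
\[
-\partial_vU_0(x)=\int_0^1\big(v\cdot F+t\,u\cdot\partial_vF\big)(z+tu)\,\dd t
=\int_0^1\frac{\dd}{\dd t}\big[t\,v\cdot F(z+tu)\big]\dd t=v\cdot F(x).
\]
Thus $\nabla U_0-Q\nabla U_0=-F$ on $P$, where $Q$ is the orthogonal projection onto $S^\perp$. Set
\[
U(x)=U_0(x)-\nabla U_0(x)\cdot Q(x-z).
\]
On $P$ we have $Q(x-z)=0$, and hence $\nabla U=\nabla U_0-Q\nabla U_0=-F$.
\end{proof}

\begin{lemma}
Parts (c) and (d) hold.
\end{lemma}

\begin{proof}
On $P$, parts (a) and (b) give
\[
\nabla U\cdot b=-\sum_p(f_p^+-f_p^-)(\log f_p^+-\log f_p^-)\le0.
\]
Equality forces $f_p^+=f_p^-$ for all $p$, and then $b=0$ and $\nabla U=-F=0$. Hence the conditions $\nabla U\cdot b=0$, $b=0$, and $\nabla U=0$ are equivalent on $P$. By uniqueness for \eqref{ode}, $x(t)$ is an equilibrium if and only if $x(0)$ is.
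\end{proof}

For part (e), let $A=\sum_p(f_p^++f_p^-)$. Substituting $e^{F\cdot\omega_p}=f_p^+/f_p^-$ in the definition of $H$ gives, for $x\in\R^d_{\ge0}$, $z\in P$, and $\eta\in\R^d$,
\begin{equation}\label{key}
H(x,\nabla U(z)+\eta)=\sum_p\left[\frac{f_p^+(x)}{f_p^+(z)}f_p^-(z)e^{\omega_p\cdot\eta}
+\frac{f_p^-(x)}{f_p^-(z)}f_p^+(z)e^{-\omega_p\cdot\eta}\right]-A(x).
\end{equation}
The lower bound uses the case $\eta=0$, and the upper bound uses the case $z=x$.

\begin{lemma}\label{lower}
For all $c,y\in P$, we have $W(c,y)\ge U(y)-U(c)$.
\end{lemma}

\begin{proof}
Let $\phi:[0,T]\to\R^d_{\ge0}$ be a path of finite action from $c$ to $y$. Then $\dot\phi\in S$ almost everywhere, so for $0<\lambda<1$ the path $\psi=\lambda\phi+(1-\lambda)c$ lies in $P$. Let $K$ bound the degrees of the polynomials $f_p^\pm$. Their coefficients are nonnegative, so
\[
f_p^\pm(\psi)\ge f_p^\pm(\lambda\phi)\ge\lambda^Kf_p^\pm(\phi).
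\]
By \eqref{key}, $H(\phi,\nabla U(\psi))\le\lambda^{-K}A(\psi)-A(\phi)$. Choose $\theta=\nabla U(\psi)$ in the definition of $L(\phi,\dot\phi)$ and integrate. Since $\dot\phi=\dot\psi/\lambda$, we obtain
\[
I(\phi)\ge\frac{U(\lambda y+(1-\lambda)c)-U(c)}{\lambda}-\int_0^T\big[\lambda^{-K}A(\psi)-A(\phi)\big]\dd t.
\]
As $\lambda\to1$, the integrand tends to zero uniformly, and $I(\phi)\ge U(y)-U(c)$ follows.
\end{proof}

\begin{lemma}\label{upper}
Let $x\in P$ and $\gamma_p=(f_p^+f_p^-)^{1/2}$. If $v+b(x)=\sum_pw_p\omega_p$ with $w_p\in\R$, then
\[
L(x,v)\le\nabla U(x)\cdot v+\sum_p\frac{w_p^2}{4\gamma_p(x)}.
\]
\end{lemma}

\begin{proof}
We omit the argument $x$. Write an arbitrary $\theta$ as $\nabla U+\eta$ and put $s_p=\omega_p\cdot\eta$. The function $s\mapsto f_p^-e^s+f_p^+e^{-s}$ has second derivative at least $2\gamma_p$. So \eqref{key} and Taylor's formula give
\[
H(\theta)=\sum_p\big[f_p^-(e^{s_p}-1)+f_p^+(e^{-s_p}-1)\big]\ge-b\cdot\eta+\sum_p\gamma_ps_p^2.
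\]
Therefore $\theta\cdot v-H(\theta)\le\nabla U\cdot v+\sum_p(w_ps_p-\gamma_ps_p^2)$, and the $p$th summand is at most $w_p^2/(4\gamma_p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(e)]
Let $x(t)$ solve \eqref{ode} with $x(0)=y$. It is positive, stays in $y+S$, and tends to $c$, so it lies in $P$. In particular, Lemma \ref{lower} gives $W(c,y)\ge U(y)-U(c)$. For the opposite inequality, join $c$ to $y$ within $P$ by
\[
\phi(t)=\begin{cases}c+t\,(x(T)-c),&0\le t\le1,\\ x(T+1-t),&1\le t\le T+1.\end{cases}
\]
Apply Lemma \ref{upper} along $\phi$, obtaining the $w_p$ by expanding $\dot\phi+b(\phi)$ in the basis $\omega_{i_1},\dots,\omega_{i_m}$. On the second piece this vector is zero. On the first piece it tends to $b(c)=0$ and $\gamma_p(\phi)\to\gamma_p(c)>0$, both uniformly as $T\to\infty$. Hence
\[
W(c,y)\le I(\phi)\le\int_0^{T+1}\nabla U(\phi)\cdot\dot\phi\,\dd t+o(1)=U(y)-U(c)+o(1).\qedhere
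\]
\end{proof}

\begin{remark}\label{global}
Solutions starting in $P$ exist for all $t\ge0$. This is implicit in \cite{JJL} and was not used above. To check it, note that $x^{\omega_p}f_p^+(x)/f_p^-(x)$ is a weighted average of the numbers $k^+_{pl}/k^-_{pl}$. With $E(x)=\sum_jx_j(\log x_j-1)$, it follows that
\[
\omega_p\cdot\nabla(U-E)=-\log(x^{\omega_p}f_p^+/f_p^-)
\]
is bounded on $P$. Thus $U-E$ is Lipschitz on the convex set $P$, and $U(x)\to\infty$ as $\|x\|\to\infty$ in $P$. Since $U$ does not increase along a solution, the solution is bounded and therefore global.
\end{remark}

\end{document}
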